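\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{\bf Eventual time monotonicity in the whole space for reaction-diffusion equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grenier and Hamel conjectured that localized solutions of heterogeneous Fisher-KPP equations become increasing in time at every point of $\R^N$ after a finite time. We prove this conjecture in all dimensions. The coefficients need only be measurable in space, and no concavity, asymptotic homogeneity or decay of the initial condition is required. We identify exactly the initial conditions for which the conclusion holds and is stable under small $L^1$ perturbations. For arbitrary initial conditions and reactions which are nonincreasing near $1$, we prove large time monotonicity below any level less than $1$, and hence the monotonicity of all entire solutions. Finally, for any Lipschitz reaction, invading solutions with compactly supported initial conditions are eventually increasing everywhere. The main tool is a local estimate which turns monotonicity for large time shifts into a sign for the time derivative.
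\end{abstract}

\section{Introduction and main results}

This paper deals with the sign of the time derivative $u_t$ of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
u_t & = & \Div(A(x)\nabla u)+f(x,u), & t>0,\ x\in\R^N,\\[3pt]
u(0,x) & = & u_0(x), & x\in\R^N.
\end{array}\right.
\end{equation}
For a class of Fisher-KPP equations with localized initial conditions, Grenier and Hamel~\cite{gh} proved that $u_t>0$ at large times wherever $u$ exceeds a given positive level. They conjectured that the restriction on the level can be removed. We prove this, under much weaker assumptions.

\subsubsection*{Framework and main assumptions}

Two assumptions are in force throughout. The matrix field $A$ is measurable and symmetric, and there is $\nu\ge1$ such that
\begin{equation}\label{hypA}
\nu^{-1}I\le A(x)\le\nu I\quad\hbox{for all }x\in\R^N.
\end{equation}
The reaction $f:\R^N\times[0,1]\to\R$ is measurable in $x$, and there is $M>0$ such that, for all $x,s,s'$,
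\begin{equation}\label{hypf}
f(x,0)=f(x,1)=0,\qquad |f(x,s)-f(x,s')|\le M|s-s'|.
\end{equation}
Initial conditions are measurable, with values in $[0,1]$. We call $u_0$ \emph{nontrivial} if it is neither $0$ a.e. nor $1$ a.e. Solutions are weak solutions with values in $[0,1]$. Problem~\eqref{eq} has a unique solution. For $t>0$, both $u$ and $u_t$ are continuous (see Lemma~\ref{lemreg}), and $0<u<1$ if $u_0$ is nontrivial.

Several results concern monostable reactions, in the sense that
\begin{equation}\label{mono}
\mu_b:=\inf_{x\in\R^N,\ 0<s\le b}\frac{f(x,s)}{s}>0\quad\hbox{for every }b\in(0,1).
\end{equation}
The relevant condition on $u_0$ turns out to be
\begin{equation}\label{thick}
\exists\,R>0,\ \exists\,m>0,\ \forall\,x\in\R^N,\qquad \int_{B(x,R)}(1-u_0(y))\,dy\ge m,
\end{equation}
where $B(x,R)$ is the open ball with center $x$ and radius $R$. It holds, for instance, if $\limsup_{|x|\to+\infty}u_0(x)<1$, or if $u_0\in L^p(\R^N)$ for some finite $p\ge1$.

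The hypotheses of~\cite{gh} imply \eqref{hypA}--\eqref{thick}. In that paper $A$ is of class $C^{1,\alpha}$, $f$ is H\"older continuous in $x$ and of class $C^1$ near $s=0$ and $s=1$, and the local oscillations of $A$ and $f_u(\cdot,0)$ vanish at infinity. Moreover,
\begin{equation}\label{conc}
s\mapsto\frac{f(x,1-s)}{s}\ \hbox{ is nonincreasing in }(0,1]\hbox{ for every }x\in\R^N,
\end{equation}
and $u_0$ either has Gaussian decay or is comparable to some $e^{-\lambda|x|}$ at infinity.

\subsubsection*{Main results}

Our first theorem settles the conjecture.

\begin{theo}\label{th1}
Assume \eqref{hypA}--\eqref{mono} and let $u_0$ be nontrivial.

{\rm(i)} If $u_0$ satisfies~\eqref{thick}, there is $T>0$, depending only on $N$, $\nu$, $M$, $(\mu_b)_{0<b<1}$, $R$ and $m$, such that
\begin{equation}\label{main}
u_t(t,x)>0\quad\hbox{for all }t\ge T\hbox{ and }x\in\R^N.
\end{equation}
If~\eqref{conc} also holds, then $u_t\ge\delta\,u(1-u)$ in $[T,+\infty)\times\R^N$, for some $\delta>0$ depending only on the same quantities.

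{\rm(ii)} If $u_0$ does not satisfy~\eqref{thick}, then for every $\eta>0$ there is a nontrivial initial condition $\widetilde u_0$ with $\|\widetilde u_0-u_0\|_{L^1(\R^N)}\le\eta$ whose solution satisfies $\inf_{\R^N}\widetilde u_t(t,\cdot)<0$ for every $t>0$. If $u_0=1$ on arbitrarily large balls, one can take $\widetilde u_0=u_0$.
\end{theo}

Condition~\eqref{thick} is preserved by small $L^1$ perturbations. It is therefore necessary and sufficient for eventual monotonicity to hold for all nontrivial initial conditions in an $L^1$ neighborhood of $u_0$. The time $T$ is uniform: a single $T$ works for all nontrivial $u_0\le1/2$, however small or irregular. We do not claim that our value of $T$ is optimal. The order $u(1-u)$ of the lower bound is optimal, as the $x$-independent solutions of $u_t=\Delta u+u(1-u)$ show.

Theorem~1.1 of~\cite{gh} gives $u_t>0$ in $\{u\ge\eps\}$ after a time depending on $\eps$, together with $\inf_{\R^N}u_t(t,\cdot)\to0$. Property~\eqref{main} is obtained in~\cite[Theorem~1.2]{gh} when $N=1$ and, for $\pm x$ large, the equation is independent of $x$ and linear for small $u$. Earlier results on large time monotonicity are due to Roquejoffre~\cite{r} in cylinders, and to Zlato\v{s}~\cite{z} in the regions $\{\eps\le u\le1-\eps\}$, for ignition and some related heterogeneous reactions.

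By part~(ii), property~\eqref{main} fails when $u_0$ is the indicator function of a half-space. The next theorem says that such failures are confined to the region where $u$ is close to $1$. It uses the assumption
\begin{equation}\label{near1}
\exists\,s_1\in(0,1),\ \forall\,x\in\R^N,\quad f(x,\cdot)\hbox{ is nonincreasing in }[s_1,1],
\end{equation}
which also follows from the hypotheses of~\cite{gh}. We do not know whether it can be removed.

\begin{theo}\label{th2}
Assume \eqref{hypA}--\eqref{mono} and~\eqref{near1}. For every $\eps\in(0,1)$ there are $T_\eps>0$ and $\delta_\eps>0$ such that, for every nontrivial $u_0$, every $t\ge T_\eps$ and every $x\in\R^N$,
\begin{equation}\label{below}
u(t,x)\le1-\eps\ \Longrightarrow\ u_t(t,x)\ge\delta_\eps\,u(t,x).
\end{equation}
Moreover, $\inf_{\R^N}u_t(t,\cdot)\to0$ as $t\to+\infty$ for every nontrivial $u_0$.
\end{theo}

Since $T_\eps$ does not depend on $u_0$, the initial time can be sent to $-\infty$. This gives the following statement.

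\begin{cor}\label{corentire}
Assume \eqref{hypA}--\eqref{mono} and~\eqref{near1}. Every solution $0<u<1$ of the equation in~\eqref{eq} defined in $\R\times\R^N$ satisfies~\eqref{below} for all $(t,x)$ and all $\eps$. In particular, $u_t>0$ in $\R\times\R^N$.
\end{cor}

For $u_t=\Delta u+f(u)$ with $f$ concave and of class $C^2$, the monotonicity of all entire solutions was recently proved by Guo, Wang and Zhou~\cite[Section~2.1]{gwz}, by means of Li-Yau type estimates. For the monotonicity of transition fronts between stable states, see~\cite{bh,guoh}. Corollary~\ref{corentire} needs neither homogeneity, nor concavity, nor a front structure.

When $u_0$ has Gaussian decay, the sign of $f$ plays no role at all.

\begin{theo}\label{th3}
Assume only \eqref{hypA} and \eqref{hypf}. Let $u_0$ be nontrivial, with $u_0(x)=O(e^{-\beta|x|^2})$ as $|x|\to+\infty$ for some $\beta>0$. Then~\eqref{main} holds for some $T>0$ if and only if $u(t,\cdot)$ converges locally uniformly, as $t\to+\infty$, to a steady state $q$ such that $u(t_0,\cdot)\le q$ for some $t_0\ge0$. In particular, \eqref{main} holds for some $T$ whenever $u(t,\cdot)\to1$ locally uniformly.
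\end{theo}

This applies to ignition, bistable and multistable reactions in arbitrary heterogeneous media. For such reactions Gaussian decay cannot be replaced by any weaker upper bound, see Proposition~\ref{prosharp}.

All these results rest on a local estimate. Given $\tau>0$, we say that $u$ is \emph{$\tau$-monotone} in a cylinder $Q=J\times B$, where $J$ is a time interval, if
$$u(t',x)\le u(t,x)\quad\hbox{for all }x\in B\hbox{ and }t,t'\in J\hbox{ such that }t-t'\ge\tau.$$

\begin{theo}\label{thloc}
Assume only \eqref{hypA} and \eqref{hypf}, and let $\tau>0$. There are $\Lambda>1$ and $c>0$, depending only on $N$, $\nu$ and $M\tau$, with the following property. If $u$ solves the equation in~\eqref{eq} in a neighborhood of
$$Q=[t_0-\Lambda\tau,t_0]\times\overline{B(x_0,\Lambda\sqrt\tau)}$$
and is $\tau$-monotone in $Q$, then
\begin{equation}\label{loc}
u_t(t_0,x_0)\ge c\,\frac{u(t_0,x_0)-u(t_0-\tau,x_0)}{\tau}\ge0.
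\end{equation}
\end{theo}

The strategy of comparing $u$ with its large time shifts and then reducing the shift is that of~\cite{gh}. It is a form of the sliding method~\cite{bn}, also used in time in~\cite{bh,z}. In~\cite{gh} the shift is reduced by compactness, with different arguments near $0$, near $1$ and in between, and the waiting time is not controlled. The new point here is to measure all the time oscillations of $u$ against the increment $u(t,x)-u(t-\tau,x)$ itself, rather than against $u$ or $1-u$. The Harnack inequality then improves $\tau$-monotonicity to $(1-\kappa)\tau$-monotonicity, for a fixed $\kappa>0$, at the cost of a time proportional to $\tau$. These costs form a convergent geometric series. For the linear heat equation on Dirichlet spaces, Baudoin and Yang~\cite[Section~6.2]{by} recently derived a lower bound for $\partial_t\log u$ from the Harnack inequality, by a different iteration on nested cylinders. That bound is negative, and it is not used here.

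Section~\ref{sec2} collects linear estimates. Section~\ref{sec3} establishes monotonicity for large shifts under~\eqref{mono}, and Section~\ref{sec4} proves Theorem~\ref{thloc}. Theorems~\ref{th1}, \ref{th2} and~\ref{th3} are proved in Sections~\ref{sec5}, \ref{sec6} and~\ref{sec7}.

\subsubsection*{Modeling and background}

The motivation of~\cite{gh} is a tumor density $\phi$ obeying $\phi_t=D\Delta\phi+\lambda\phi(1-\phi)$, which a treatment multiplies by a factor $\beta\in(0,1)$. As computed there, a treatment changes $\phi_t$ into $\beta\phi_t+\lambda\beta(1-\beta)\phi^2$. Once $\phi_t$ is positive in the whole space, the maximum principle keeps it positive between treatments. Hence, if the first treatment takes place after the time $T$ of Theorem~\ref{th1}, no observed region $\{\phi>\sigma\}$ ever shrinks between treatments, whatever the detection threshold $\sigma$ and the later schedule.

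\section{Linear estimates and regularity in time}\label{sec2}

Write $\cL=\Div(A(x)\nabla\,\cdot\,)$ and $Q_r(t,x)=[t-r^2,t]\times\overline{B(x,r)}$. By~\eqref{hypf}, the difference of two solutions of the equation in~\eqref{eq} solves a linear equation
\begin{equation}\label{lin}
w_t=\cL w+V(t,x)\,w,\qquad |V|\le M,
\end{equation}
where $V$ is a difference quotient of $f$. This applies to $u$, to $1-u$, and to $u(\cdot+s,\cdot)-u$. We use the following classical facts, see~\cite{a1,a2,as,mo}.

\medskip\noindent\emph{Gaussian bounds and comparison.} The semigroup $P_t=e^{t\cL}$ satisfies $P_t1=1$. Its kernel satisfies, for some $K=K(N,\nu)\ge1$,
\begin{equation}\label{gauss}
K^{-1}t^{-N/2}e^{-K|x-y|^2/t}\le p(t,x,y)\le K\,t^{-N/2}e^{-|x-y|^2/(Kt)}.
\end{equation}
The comparison principle holds for bounded weak sub- and supersolutions in strips. In particular, a bounded nonnegative solution of~\eqref{lin} in $\R^N$ satisfies
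\begin{equation}\label{comp}
e^{-Ms}P_s\,w(t,\cdot)\le w(t+s,\cdot)\le e^{Ms}P_s\,w(t,\cdot)\quad\hbox{for }s\ge0.
\end{equation}

\noindent\emph{H\"older estimate.} There are $\alpha\in(0,1)$ and $C_0\ge1$, depending only on $N,\nu,M$, such that, if $0<r\le1$ and $w$ solves~\eqref{lin} near $Q_r(t,x)$, then
\begin{equation}\label{holder}
|w(t,x)-w(s,y)|\le C_0\Big(\frac{t-s+|x-y|^2}{r^2}\Big)^{\alpha}\max_{Q_r(t,x)}|w|\quad\hbox{for }(s,y)\in Q_r(t,x).
\end{equation}

\noindent\emph{Harnack inequality.} There is $C_1=C_1(N,\nu,M)\ge1$ such that, if $1\le\ell\le3$ and $w$ solves~\eqref{lin} near $[t_0-\ell-1,t_0]\times\overline{B(x_0,2)}$ and is nonnegative in this cylinder, then
\begin{equation}\label{harnack}
w(t,x)\le C_1\,w(t_0,x_0)\quad\hbox{for }0\le t_0-t\le\ell\hbox{ and }|x-x_0|^2\le\min\big(1,2(t_0-t)\big).
\end{equation}
This form follows by chaining the usual inequality a bounded number of times, in cylinders of radius comparable to $\sqrt{t_0-t}$.

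\medskip
The next lemma bounds $u_t$ by the oscillation of $u$ \emph{in time only}. Its proof is a variant of the difference quotient argument of~\cite[Section~5.3]{cc}.

\begin{lem}\label{lemreg}
Let $u$ solve the equation in~\eqref{eq} in an open set $\Omega\subset\R\times\R^N$. Then $u_t$ exists, is continuous, and solves an equation of the form~\eqref{lin} in $\Omega$. There is $C_2=C_2(N,\nu,M)\ge1$ such that, if $0<r\le1$ and $Q_r(t_0,x_0)\subset\Omega$, then
\begin{equation}\label{reg}
|u_t(t_0,x_0)|\le\frac{C_2\,\omega}{r^2},\qquad \omega:=\max_{(t,x),\,(t',x)\in Q_r(t_0,x_0)}|u(t,x)-u(t',x)|.
\end{equation}
\end{lem}

\begin{proof}
For $0<h\le r^2/2$, the function $D_h(t,x)=(u(t,x)-u(t-h,x))/h$ solves an equation of the form~\eqref{lin} near $Q=Q_{r/2}(t_0,x_0)$. For $z\in Q$, let $d(z)$ be the largest $\rho\ge0$ such that $Q_\rho(z)\subset Q$, and set $S=\sup_Qd^2|D_h|<+\infty$. Fix $\theta\in(0,1)$ such that $8C_0\theta^\alpha\le1$.

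Take $z=(t,x)\in Q$ with $\rho:=d(z)/2>0$. In $Q_\rho(z)$ we have $d\ge\rho$, hence $|D_h|\le S/\rho^2$. With $\ell=\theta\rho^2$,
$$\Big|\int_{t-\ell}^tD_h(s,x)\,ds\Big|=\Big|\frac1h\int_{t-h}^t\big(u(s,x)-u(s-\ell,x)\big)\,ds\Big|\le\omega.$$
Thus $|D_h(s,x)|\le\omega/\ell$ for some $s\in[t-\ell,t]$, and~\eqref{holder} gives
$$\rho^2|D_h(z)|\le\omega/\theta+C_0\theta^\alpha S.$$
Taking the supremum in $z$, we get $S\le4\omega/\theta+S/2$. Therefore $|D_h(t_0,x_0)|\le32\,\omega/(\theta r^2)$.

The functions $D_h$ are thus locally bounded in $\Omega$, uniformly as $h\to0$, and they are locally equicontinuous by~\eqref{holder}. They converge locally uniformly to the distributional derivative $u_t$, which is then a continuous classical derivative and satisfies~\eqref{reg}. Finally, $\nabla D_h$ is bounded in $L^2_{loc}$ by the energy inequality, and the potentials in the equations for $D_h$ converge weakly-$*$ along a subsequence. Hence $u_t$ solves an equation of the form~\eqref{lin}.
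\end{proof}

For a solution of~\eqref{eq} and any $t>0$, the derivative $u_t$ is bounded in $[t,+\infty)\times\R^N$ by~\eqref{reg}. By comparison, it stays nonnegative if it is nonnegative at time $t$. In other words,
\begin{equation}\label{negative}
u(t',x)<u(t,x)\hbox{ for some }t'>t\hbox{ and }x\in\R^N\ \Longrightarrow\ \inf_{\R^N}u_t(t,\cdot)<0.
\end{equation}

\section{Monotonicity for large time shifts}\label{sec3}

The following lemma replaces~\cite[Lemma~2.1]{gh}. It uses no information on the initial condition.

\begin{lem}\label{lemgrowth}
Assume~\eqref{mono}. For every $b\in(0,1)$ there is $\tau_b\ge1$, depending only on $b$, $N$, $\nu$, $M$ and $\mu_{(1+b)/2}$, such that every solution of~\eqref{eq} satisfies
\begin{equation}\label{growth}
u(t+s,x)\ge\min\big(2u(t,x),b\big)\quad\hbox{for all }t\ge2,\ s\ge\tau_b\hbox{ and }x\in\R^N.
\end{equation}
\end{lem}

\begin{proof}
Set $b'=(1+b)/2$ and $\mu=\mu_{b'}$. If $B$ is a ball and $0\le\eps\le b'e^{-\mu s}$, then $\eps e^{\mu\sigma}P_\sigma\one_B$ takes values in $[0,b']$ for $0\le\sigma\le s$, so it is a subsolution on this time interval. For such $\eps$,
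\begin{equation}\label{sub}
u(t,\cdot)\ge\eps\hbox{ in }B\ \Longrightarrow\ u(t+s,\cdot)\ge\eps\,e^{\mu s}P_s\one_B\hbox{ in }\R^N.
\end{equation}

We first show that small values grow up to a fixed level. Let $I(t,y)=\inf_{B(y,1)}u(t,\cdot)$. By~\eqref{gauss}, there is $c_1\in(0,1)$ such that $P_s\one_{B(y,1)}\ge c_1s^{-N/2}$ in $B(y,1)$ for all $s\ge1$ and all $y$. Choose $S\ge1$ such that $c_1s^{-N/2}e^{\mu s}\ge2$ for $s\ge S$, and set $\gamma=c_1b\,(2S)^{-N/2}<b$. Using~\eqref{sub} with $\eps=\min(I(t,y),b'e^{-\mu s})$, we obtain
$$I(t+s,y)\ge\min(2I(t,y),\gamma)\quad\hbox{for }s\in[S,2S].$$
Any $s\ge S$ is a sum of $\lfloor s/S\rfloor$ elements of $[S,2S]$. Hence
\begin{equation}\label{iter}
I(t+s,y)\ge\min\big(2^{\lfloor s/S\rfloor}I(t,y),\gamma\big)\quad\hbox{for all }s\ge S.
\end{equation}

We now pass from the level $\gamma$ to the level $b$. Define $s_*>0$ by $b'e^{-\mu s_*}=\gamma$. Since $P_{s_*}1=1$, the upper bound in~\eqref{gauss} provides an integer $n$ such that $P_{s_*}\one_{B(x,n)}(x)\ge b/b'$ for all $x$. Fix $t\ge2$ and $x\in\R^N$. Applying~\eqref{harnack} to $u$, $n+1$ times with $\ell=1$, gives
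$$I(t+n+1,y)\ge C_1^{-n-1}u(t,x)\quad\hbox{for all }y\in B(x,n).$$
Let $k$ be an integer with $2^k\ge2C_1^{n+1}$. For $s\ge kS$, \eqref{iter} yields
$$u(t+n+1+s,\cdot)\ge\eps:=\min(2u(t,x),\gamma)\quad\hbox{in }B(x,n).$$
One more use of~\eqref{sub} gives
$$u(t+n+1+s+s_*,x)\ge\eps\,e^{\mu s_*}\frac b{b'}=\frac{\eps\,b}\gamma\ge\min(2u(t,x),b).$$
This is~\eqref{growth}, with $\tau_b=n+1+kS+s_*$.
\end{proof}

Iterating~\eqref{growth} recovers the classical fact that, under~\eqref{mono}, $u(t,x)\to1$ as $t\to+\infty$ for every $x$ when $u_0$ is nontrivial.

\section{From $\tau$-monotonicity to monotonicity in time}\label{sec4}

Only \eqref{hypA} and \eqref{hypf} are assumed in this section. A change of variables $(t,x)\mapsto(t_1+\sigma t,x_1+\sqrt\sigma\,x)$ preserves these assumptions, with the same $\nu$ and with $M\sigma$ in place of $M$. The key step is the following lemma.

\begin{lem}\label{lemstep}
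There is $\kappa\in(0,1/2]$, depending only on $N,\nu,M$, with the following property. Let $0<\sigma\le1$. If $u$ is a solution near $[t_1-5\sigma,t_1]\times\overline{B(x_1,2\sqrt\sigma)}$ and is $\sigma$-monotone in this cylinder, then
$$u(t_1-s,x_1)\le u(t_1,x_1)\quad\hbox{for all }s\in[(1-\kappa)\sigma,\sigma].$$
\end{lem}

\begin{proof}
Since $M\sigma\le M$, we may rescale and assume that $\sigma=1$ and $(t_1,x_1)=(0,0)$. The function
$$W(t,x)=u(t,x)-u(t-1,x)$$
solves an equation of the form~\eqref{lin} and is nonnegative in $[-4,0]\times\overline{B(0,2)}$. By~\eqref{harnack} with $\ell=3$,
$$W\le C_1W(0,0)\quad\hbox{in }[-3,-1/2]\times\overline{B(0,1)}.$$
Let $t,t'\in[-3/2,-1/2]$ and $|x|\le1$. As $t'-(t-2)\ge1$, we have $u(t',x)\ge u(t-2,x)$. Therefore
$$u(t,x)-u(t',x)\le u(t,x)-u(t-2,x)=W(t,x)+W(t-1,x)\le2C_1W(0,0).$$
The times $t$ and $t'$ can be exchanged, so the same bound holds for $|u(t,x)-u(t',x)|$. Lemma~\ref{lemreg}, applied in $Q_{1/2}(t,0)$, now gives
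$$|u_t(t,0)|\le8C_1C_2\,W(0,0)\quad\hbox{for all }t\in[-1,-1/2].$$
Set $\kappa=1/(8C_1C_2)$. For $s\in[1-\kappa,1]$,
$$u(0,0)-u(-s,0)=W(0,0)-\int_{-1}^{-s}u_t(t,0)\,dt\ge(1-8C_1C_2\kappa)\,W(0,0)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thloc}]
After rescaling we may assume that $\tau=1$ and $(t_0,x_0)=(0,0)$, the Lipschitz constant of $f$ being now $M\tau$. Let $\kappa$ and $C_1$ correspond to this constant. For $j\ge0$, set
$$\sigma_j=(1-\kappa)^j,\qquad a_j=2+5\sum_{i\ge j}\sigma_i,\qquad r_j=2+2\sum_{i\ge j}\sqrt{\sigma_i},\qquad Q^j=[-a_j,0]\times\overline{B(0,r_j)}.$$
Both series converge, and we take $\Lambda=\max(a_0,r_0)$.

By assumption, $u$ is $\sigma_0$-monotone in $Q^0$. Suppose that it is $\sigma_j$-monotone in $Q^j$. For every $(t_1,x_1)\in Q^{j+1}$, the cylinder $[t_1-5\sigma_j,t_1]\times\overline{B(x_1,2\sqrt{\sigma_j})}$ lies in $Q^j$. Lemma~\ref{lemstep} handles the shifts in $[\sigma_{j+1},\sigma_j]$, and larger shifts are covered by the induction hypothesis. So $u$ is $\sigma_{j+1}$-monotone in $Q^{j+1}$.

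Every $Q^j$ contains $[-2,0]\times\overline{B(0,2)}$, and $\sigma_j\to0$. Hence $u_t\ge0$ in this cylinder. By Lemma~\ref{lemreg} we may apply~\eqref{harnack} to $u_t$, with $\ell=1$. This gives $u_t(t,0)\le C_1u_t(0,0)$ for $t\in[-1,0]$. Integrating in $t$, we get~\eqref{loc} with $c=1/C_1$.
\end{proof}

\begin{cor}\label{corglobal}
Let $u$ solve~\eqref{eq}. Assume that there are $t_1>0$ and $\tau>0$ such that $u(t_1+s,\cdot)\ge u(t_1,\cdot)$ in $\R^N$ for all $s\ge\tau$. Then~\eqref{loc} holds at every point of $[t_1+\Lambda\tau,+\infty)\times\R^N$. If moreover $u(t_1+\tau,\cdot)\not\equiv u(t_1,\cdot)$, then $u_t>0$ in this set.
\end{cor}

\begin{proof}
By comparison, $u$ is $\tau$-monotone in $[t_1,+\infty)\times\R^N$, so Theorem~\ref{thloc} applies. Under the last assumption, \eqref{gauss} and~\eqref{comp} show that $u(t+\tau,\cdot)>u(t,\cdot)$ everywhere for $t>t_1$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{th1}}\label{sec5}

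\begin{proof}[Proof of part {\rm(i)}]
Apply~\eqref{comp} to $1-u$. By~\eqref{gauss} and~\eqref{thick},
$$1-u(2,\cdot)\ge\eta:=\min\Big(\frac12,\ e^{-2M}K^{-1}2^{-N/2}e^{-KR^2/2}\,m\Big)\quad\hbox{in }\R^N.$$
Let $b=1-\eta/2\ge3/4$ and $\tau=\tau_b$. Since $0<u(2,\cdot)<b$, Lemma~\ref{lemgrowth} gives $u(2+s,\cdot)>u(2,\cdot)$ for all $s\ge\tau$. Corollary~\ref{corglobal} then yields~\eqref{main} with $T=2+\Lambda\tau$.

Assume now~\eqref{conc}. Set $\theta=\eta/4$ and $U(t,x)=u(t+\tau,x)$. We claim that
\begin{equation}\label{gap}
U-u\ge\theta\min(u,1-u)\quad\hbox{in }[2,+\infty)\times\R^N.
\end{equation}
Where $u\le1/2$, \eqref{growth} gives $U-u\ge\min(u,1/4)\ge\theta u$. In the region $\{u>1/2\}$ we use the barrier of~\cite[Section~4]{gh}, namely $\underline u=u+\theta(1-u)$. By~\eqref{conc},
$$\underline u_t-\cL\underline u=(1-\theta)f(x,u)\le f(x,\underline u).$$
So $Z=U-\underline u$ is a supersolution of an equation of the form~\eqref{lin}. Where $u=1/2$ and $t\ge2$, we have $Z\ge1/4-\theta/2>0$. Where $u\ge1/2$ and $t=2$, we have $U\ge b$ and $u\le1-\eta$, so $Z\ge\eta/2-\theta>0$.

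Consider the function equal to $Z^-=\max(-Z,0)$ in $\{u>1/2\}$ and to $0$ elsewhere. Near each point it coincides either with $Z^-$ or with $0$. It is therefore a bounded continuous subsolution of $w_t=\cL w+Mw$ for $t>2$, and it vanishes at $t=2$. Hence it vanishes identically, which proves~\eqref{gap}.

For $t\ge T$, write $u=u(t,x)$ and $\widehat u=u(t-\tau,x)\le u$. From~\eqref{gap} and~\eqref{loc},
$$u(1-u)\le\min(\widehat u,1-\widehat u)+(u-\widehat u)\le\Big(1+\frac1\theta\Big)(u-\widehat u)\le\Big(1+\frac1\theta\Big)\frac\tau c\,u_t(t,x).\qedhere$$
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Suppose first that $u_0=1$ a.e. in balls $B(x_n,d_n)$ with $d_n\to+\infty$. Fix $t>0$ and set $t'=2K^2t$. By~\eqref{gauss},
$$p(t',x_n,y)\ge K^{-2}(2K^2)^{-N/2}e^{d_n^2/(2Kt)}\,p(t,x_n,y)\quad\hbox{for }|y-x_n|\ge d_n.$$
Multiply by $1-u_0(y)$, integrate, and use both inequalities in~\eqref{comp} for $1-u$. We get
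$$1-u(t',x_n)\ge e^{-M(t+t')}K^{-2}(2K^2)^{-N/2}e^{d_n^2/(2Kt)}\,\big(1-u(t,x_n)\big).$$
Since $u(t,x_n)<1$, it follows that $u(t',x_n)<u(t,x_n)$ for $n$ large. By~\eqref{negative}, $\inf_{\R^N}u_t(t,\cdot)<0$.

Now let $u_0$ be any nontrivial initial condition violating~\eqref{thick}. We may assume that $\eta<\int_{\R^N}(1-u_0)$. For each $n\ge1$ there is $x_n$ such that $\int_{B(x_n,n)}(1-u_0)\le2^{-n}\eta$. Let $\widetilde u_0$ be equal to $1$ in the union of these balls and to $u_0$ elsewhere. Then $\widetilde u_0$ is nontrivial, $\|\widetilde u_0-u_0\|_{L^1}\le\eta$, and the first case applies to it.
\end{proof}

\section{Monotonicity in time when $u(t,x)$ is away from $1$}\label{sec6}

We now prove Theorem~\ref{th2}. We assume~\eqref{mono} and~\eqref{near1}, and $u_0$ is any nontrivial initial condition. No constant in this section depends on $u_0$. The solution need not be $\tau$-monotone in the whole space, so the local character of Theorem~\ref{thloc} is essential. The first lemma propagates the property of being away from $1$, both forward and backward in time.

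\begin{lem}\label{lemaway}
For all $\eps>0$ and $\ell\ge1$ there is $\eta\in(0,1)$ such that, if $t,t'\ge1$, $|t-t'|\le\ell$ and $|x-x'|\le\ell$, then
$$1-u(t,x)\ge\eps\ \Longrightarrow\ 1-u(t',x')\ge\eta.$$
\end{lem}

\begin{proof}
Let $t_*=\min(t,t')-1$ and $v_*=1-u(t_*,\cdot)$. Both $t-t_*$ and $t'-t_*$ belong to $[1,\ell+1]$. By~\eqref{comp}, $P_{t-t_*}v_*(x)\ge\eps e^{-M(\ell+1)}$. As $0\le v_*\le1$, the upper bound in~\eqref{gauss} provides $\rho>0$ and $\gamma>0$, depending only on $\eps,\ell,N,\nu,M$, such that $\int_{B(x,\rho)}v_*\ge\gamma$. The lower bounds in~\eqref{comp} and~\eqref{gauss} then give the conclusion.
\end{proof}

Set $\tau=\tau_{s_1}$. The point of the next lemma is that the shifts do not depend on the level $b$.

\begin{lem}\label{lemfixed}
For every $b\in(0,1)$ there is $T'_b\ge2$ such that, for all $s\in[\tau,2\tau]$, $t\ge T'_b$ and $x\in\R^N$,
$$u(t+s,x)\le b\ \Longrightarrow\ u(t+s,x)\ge u(t,x).$$
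\end{lem}

\begin{proof}
Fix $s\in[\tau,2\tau]$; the constants below do not depend on $s$. For $t\ge2$, let
$$W(t,x)=u(t+s,x)-u(t,x),\qquad \lambda(t)=\sup_{\R^N}W^-(t,\cdot)\in[0,1].$$

\emph{Step 1: a supersolution.} By~\eqref{growth},
\begin{equation}\label{whereneg}
W(t,x)<0\ \Longrightarrow\ s_1\le u(t+s,x)<u(t,x).
\end{equation}
So, by~\eqref{near1}, the potential $V$ in the equation~\eqref{lin} for $W$ is nonpositive where $W<0$. Consequently
$$W_t-\cL W\ge-V^-W\ge-MW^+.$$
For any $t_1\ge2$, the constant $-\lambda(t_1)$ is a subsolution of $w_t=\cL w-V^-w$. Hence $W\ge-\lambda(t_1)$ for $t\ge t_1$, and $\lambda$ is nonincreasing. The function $Z=W+\lambda(t_1)$ satisfies $Z\ge W^+$, and thus $Z_t\ge\cL Z-MZ$, for $t\ge t_1$.

We deduce that, for all $\delta>0$ and $\ell>0$, there is $\gamma(\delta,\ell)>0$ such that, whenever $2\le t_1\le t'\le t\le t_1+\ell$,
\begin{equation}\label{spread}
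W(t',x)+\lambda(t_1)\ge\delta\ \Longrightarrow\ W(t,x)+\lambda(t_1)\ge\gamma(\delta,\ell).
\end{equation}
Indeed, by~\eqref{holder} applied to $W$, we have $Z(t',\cdot)\ge\delta/2$ in a ball $B(x,r)$ with $r=r(\delta)>0$. By comparison,
$$Z(t,x)\ge\frac\delta2\,e^{-M\ell}P_{t-t'}\one_{B(x,r)}(x).$$
By~\eqref{gauss}, the last factor has a positive lower bound depending only on $r,\ell,N,\nu$.

\emph{Step 2: $\lambda(t)\to0$ as $t\to+\infty$, uniformly in $s$ and $u_0$.} Let $\delta>0$. Fix an integer $k\ge2/\delta$, and set $\ell=2k\tau$ and $\gamma=\gamma(\delta/2,\ell)$. Suppose that $\lambda(t_1)\ge\delta$. For every $x$,
\begin{equation}\label{tele}
\sum_{j=0}^{k-1}W(t_1+js,x)=u(t_1+ks,x)-u(t_1,x).
\end{equation}
The right-hand side is at least $-1$, so one of the terms is at least $-\delta/2$. By~\eqref{spread}, $W(t_1+\ell,x)\ge\gamma-\lambda(t_1)$. As $x$ is arbitrary, $\lambda(t_1+\ell)\le\max(\lambda(t_1)-\gamma,0)$. It follows that $\lambda(t)\le\delta$ for all $t\ge2+\ell\lceil1/\gamma\rceil$.

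\emph{Step 3: conclusion.} Let $b'=(1+b)/2$ and fix an integer $k$ with $k\tau\ge\tau_{b'}$. Let $t\ge2+2k\tau$ and $u(t+s,x)\le b$. By~\eqref{whereneg}, we may assume that $u(t+s,x)\ge s_1$. Put $t_1=t-(k-1)s$. Since
$$b'>u(t+s,x)=u(t_1+ks,x)\ge\min(2u(t_1,x),b'),$$
we have $u(t_1,x)\le u(t+s,x)/2$. The sum in~\eqref{tele} is therefore at least $s_1/2$, and one of its terms is at least $s_1/(2k)$. By~\eqref{spread},
$$W(t,x)\ge\gamma\Big(\frac{s_1}{2k},2k\tau\Big)-\lambda(t_1).$$
By Step~2, the right-hand side is positive once $t$ exceeds a time $T'_b$ independent of $s$, $x$ and $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $\eps\in(0,1)$ and set $\tau'=\max(\tau,\tau_{1-\eps/2})\ge1$. Let $\Lambda$ and $c$ be given by Theorem~\ref{thloc} for the shift $\tau'$. Let $\eta$ be given by Lemma~\ref{lemaway} for $\eps$ and $\ell=\Lambda\tau'$. Define $b=1-\eta$ and $T_\eps=T'_b+\Lambda\tau'$.

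Suppose that $t_0\ge T_\eps$ and $u(t_0,x_0)\le1-\eps$. Then $u\le b$ in
$$Q=[t_0-\Lambda\tau',t_0]\times\overline{B(x_0,\Lambda\sqrt{\tau'})}.$$
Every number not less than $\tau$ is a sum of elements of $[\tau,2\tau]$. By Lemma~\ref{lemfixed}, $u$ is thus $\tau$-monotone, and hence $\tau'$-monotone, in $Q$. Moreover, \eqref{growth} at the level $1-\eps/2$ gives $u(t_0-\tau',x_0)\le u(t_0,x_0)/2$. Theorem~\ref{thloc} now yields
$$u_t(t_0,x_0)\ge\frac c{2\tau'}\,u(t_0,x_0),$$
which is~\eqref{below}.

For the last assertion, let $\eps>0$. By~\eqref{reg}, $|u_t(t,x)|\le C_2\max_{Q_1(t,x)}(1-u)$ for $t\ge2$. By Lemma~\ref{lemaway}, there is then $\eta\in(0,1)$ such that $|u_t|\le\eps$ wherever $t\ge2$ and $u>1-\eta$. At all other points, $u_t>0$ for $t\ge T_\eta$. So $\inf_{\R^N}u_t(t,\cdot)\ge-\eps$ for $t\ge T_\eta$. Since $u(t,0)\to1$, we also have $u_t(t,0)\le\eps$ for $t$ large. Hence $\inf_{\R^N}u_t(t,\cdot)\to0$.
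\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{sec7}

If~\eqref{main} holds, then $u(t,\cdot)$ increases to a limit $q\ge u(T,\cdot)$. By~\eqref{holder} the convergence is locally uniform, and $q$ is a steady state.

Conversely, assume that $u(t,\cdot)\to q$ locally uniformly, where $q$ is a steady state and $u(t_0,\cdot)\le q$. Set $t_1=t_0+1$. Then $q\ge u(t_1,\cdot)>0$. As in~\cite[Lemma~2.1]{gh}, we compare Gaussian tails. By~\eqref{gauss} and~\eqref{comp}, there are $C>0$ and $\beta'>0$ such that
$$u(t_1,x)\le e^{Mt_1}P_{t_1}u_0(x)\le C\,e^{-\beta'|x|^2}\quad\hbox{for all }x\in\R^N.$$
There are also $\gamma>0$ and $t_2>0$ such that $u(t,\cdot)\ge\gamma$ in $B(0,1)$ for all $t\ge t_2$. Let $\sigma=4K/\beta'$. For $t\ge t_2+\sigma$,
$$u(t,x)\ge\gamma\,e^{-M\sigma}P_\sigma\one_{B(0,1)}(x)\ge\gamma'e^{-2K|x|^2/\sigma}=\gamma'e^{-\beta'|x|^2/2},$$
where $\gamma'>0$ does not depend on $t$ or $x$. So there is $\rho>0$ such that
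$$u(t,x)>u(t_1,x)\quad\hbox{for all }t\ge t_2+\sigma\hbox{ and }|x|\ge\rho.$$

Letting $t\to+\infty$ in the lower bound gives $q\ge\gamma'e^{-\beta'|x|^2/2}$. Hence $q\not\equiv u(t_1,\cdot)$, and so $q\not\equiv u(t_0,\cdot)$. By~\eqref{comp} applied to $q-u$, we get $q>u(t_1,\cdot)$ everywhere. The locally uniform convergence then gives $u(t,\cdot)>u(t_1,\cdot)$ in $\overline{B(0,\rho)}$ for all large $t$.

Thus $u(t,\cdot)>u(t_1,\cdot)$ in $\R^N$ for all large $t$, and Corollary~\ref{corglobal} yields~\eqref{main}. This proves Theorem~\ref{th3}.\hfill$\Box$

\medskip
Our last result shows that the decay assumption in Theorem~\ref{th3} is sharp. It also shows that~\eqref{mono} cannot be weakened to the positivity of $f$ in Theorem~\ref{th1}. It applies to the usual ignition and bistable reactions, and to $f(x,s)=s^k(1-s)$ with $k>1$.

\begin{pro}\label{prosharp}
Assume \eqref{hypA}, \eqref{hypf} and $\limsup_{s\to0^+}\sup_{x\in\R^N}f(x,s)/s\le0$. Let $\varphi$ be a compactly supported initial condition, and let $\psi:\R^N\to[0,+\infty)$ satisfy $\psi(x)=o(|x|^2)$ as $|x|\to+\infty$. Then there is an initial condition $u_0\ge\varphi$, with $u_0\le e^{-\psi}$ outside a ball, such that $\inf_{\R^N}u_t(t,\cdot)<0$ for every $t>0$.
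\end{pro}

If the solution starting from $\varphi$ converges to $1$ locally uniformly, then so does $u$, by comparison.

\begin{proof}
Choose points $x_n$ with $|x_n|=4^n$. Set $B_n=B(x_n,1)$ and $\eps_n=\exp(-n-\sup_{B_n}\psi)$. Define
$$u_0=\varphi+\sum_{n\ge n_0}\eps_n\one_{B_n},$$
where $n_0$ is so large that all the supports are disjoint and $\eps_n>0$ for $n\ge n_0$. For $n$ large, $u_0=\eps_n\one_{B_n}$ in $B(x_n,|x_n|/2)$. Furthermore, $\eps_n\to0$ and $\log\eps_n=o(|x_n|^2)$. By~\eqref{gauss}, for each fixed $t'>0$ and as $n\to+\infty$,
\begin{equation}\label{bumps}
P_{t'}u_0(x_n)\le\big(K|B(0,1)|\,(t')^{-N/2}+o(1)\big)\,\eps_n,\qquad P_{t'}(u_0^2)(x_n)=o(\eps_n).
\end{equation}

Given $t'>0$, the assumption on $f$ provides $C>0$ such that $f(x,s)\le s/t'+Cs^2$ in $\R^N\times[0,1]$. By~\eqref{comp} and Jensen's inequality, $u(\sigma,\cdot)^2\le e^{2M\sigma}P_\sigma(u_0^2)$ for $\sigma\ge0$. Duhamel's formula then gives
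$$u(t',\cdot)\le e\,P_{t'}u_0+C'P_{t'}(u_0^2)$$
for some constant $C'$ depending on $t'$. In view of~\eqref{bumps},
$$\limsup_{n\to+\infty}\frac{u(t',x_n)}{\eps_n}\le e\,K|B(0,1)|\,(t')^{-N/2}.$$
On the other hand, for each $t>0$, \eqref{gauss} and~\eqref{comp} give $u(t,x_n)\ge\gamma_t\,\eps_n$, with $\gamma_t>0$ independent of $n$. Taking first $t'>t$ large and then $n$ large, we obtain $u(t',x_n)<u(t,x_n)$. The conclusion follows from~\eqref{negative}.
\end{proof}

\end{document}
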